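\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}

\title{Smoothed Online Classification in Polynomial Time}
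\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In smoothed online learning, an adaptive adversary draws each example from a distribution of its choice with density at most $1/\sigma$ relative to a base measure, and labels it arbitrarily. This restriction makes halfspaces in $\R^n$ statistically easy to learn. The known algorithms, however, either take time exponential in $n$ or call an oracle for an NP-hard problem. Does smoothness also make the problem computationally easy?

We show that it does for every log-concave base measure that the learner can sample from. For all fixed $k$ and $\alpha>0$, we give a polynomial-time algorithm whose expected number of mistakes in $T$ rounds is at most $(1+\alpha)\OPT+\epsilon T+\poly(n/\sigma\epsilon)$. Here $\OPT$ counts the mistakes of the best Boolean function of $k$ halfspaces or, more generally, of $k$ convex sets in an unknown $k$-dimensional projection. The comparator may also change over time. Under subexponential hardness of LWE, one cannot take $\alpha=0$, even for one halfspace.

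Our main tool is an algorithm that, whenever a distribution differs from a log-concave measure on a hidden low-dimensional set, finds a \emph{convex} set on which it is denser. The algorithm never identifies the hidden directions. It optimizes over Moreau envelopes of polynomials and rounds the solution with a random Gaussian tilt.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

In \emph{online classification}, a learner repeatedly sees a point $x_t\in\R^n$, guesses its label, and is then told the true label $y_t\in\{0,1\}$. It wants to make about as few mistakes as the best rule from some class. For worst-case sequences this is impossible even for thresholds on the line \cite{Lit88}. A well-studied remedy, inspired by smoothed analysis, is to require that the adversary's points be somewhat random \cite{RST11,HRS21}.

\begin{definition}
Let $\mu$ be a probability measure on $\R^n$, called the \emph{base measure}. A distribution is \emph{$\sigma$-smooth} if its density with respect to $\mu$ is at most $1/\sigma$. In round $t$, a \emph{$\sigma$-smooth adversary} chooses a $\sigma$-smooth distribution, draws $x_t$ from it, and then chooses $y_t$. Its choices may depend on the whole past, including the learner's state, but not on coins that the learner has yet to toss.
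\end{definition}

Haghtalab, Roughgarden and Shetty \cite{HRS21} proved that every class of finite VC dimension can be learned against such an adversary. Their algorithm keeps a weight for each element of a cover of the class, so for halfspaces it takes time exponential in $n$. Later algorithms are efficient given an oracle for empirical risk minimization \cite{BDGR22,HHSY22,VBRS26}. For halfspaces that oracle solves an NP-hard problem. Block and Simchowitz \cite{BS22} obtained a polynomial-time algorithm with nearly optimal regret when the labels are exactly linear. This leaves open the setting that the model was designed for.

\begin{question}\label{q:main}
Against a smooth adversary with arbitrary labels, can a polynomial-time learner do nearly as well as the best halfspace? Can it compete with the best intersection, or other Boolean combination, of a few halfspaces?
\end{question}

There are two other ways to read this question.

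\paragraph{Learning Under Selection Bias}
A $\sigma$-smooth distribution is what remains of $\mu$ after an unknown rule has discarded all but a $\sigma$ fraction of the population. Noise-tolerant learners typically use the tails and the anti-concentration of the marginal. For $\sigma=1/\poly(n)$, selection can destroy both in exactly the directions that matter. Question~\ref{q:main} asks for a learner that survives such selection even when the rule keeps changing in response to the learner.

\paragraph{Efficient Dense Models}
A dense model for a sample is a bounded density that no test from a given family can tell apart from the sample \cite{RTTV08}. The usual constructions repeatedly search for a distinguishing test, which for halfspaces is again empirical risk minimization. We answer Question~\ref{q:main} by constructing such a model without that search.

\subsection{Main Result}

We compete with the following class.

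\begin{definition}
Let $\F_k$ consist of the functions
\[
f(x)=h\big(\one[Wx\in V_1],\ldots,\one[Wx\in V_k]\big),
\]
where $W\in\R^{k\times n}$, the $V_i\subseteq\R^k$ are convex Borel sets, and $h:\{0,1\}^k\to\{0,1\}$ is arbitrary. We identify $f$ with the set $f^{-1}(1)$.
\end{definition}

This class contains every Boolean function of $k$ affine halfspaces, with no condition on margins, angles or offsets. It is closed under complements and invertible affine maps. Let $\OPT_\ell$ be the least number of mistakes in hindsight of a comparator that splits the $T$ rounds into at most $\ell$ intervals and uses one function from $\F_k$ on each. The usual benchmark is $\OPT_1$.

\begin{theorem}\label{thm:main}
For every $k\ge1$ and $\alpha\in(0,1]$ there are a constant $C=C(k,\alpha)$ and an algorithm with the following guarantee. The algorithm receives $T$, $\sigma\in(0,1]$, $\epsilon\in(0,1/2]$, and sample access to a log-concave probability measure $\mu$ on $\R^n$. It runs in time $(nT/\sigma\epsilon)^{C}$. Against every $\sigma$-smooth adversary and for every $\ell\ge1$, its predictions $\hat y_t$ satisfy
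\[
\E\sum_{t=1}^T\one[\hat y_t\ne y_t]\;\le\;(1+\alpha)\,\E[\OPT_\ell]+\epsilon T+\ell\cdot(n/\sigma\epsilon)^{C}.
\]
\end{theorem}

For $\ell=1$ and $\epsilon=T^{-1/(C+1)}$, the additive terms are $O((n/\sigma)^C\,T^{1-1/(C+1)})$. To our knowledge, no polynomial-time algorithm was known to achieve any constant factor in this model, even for a single halfspace and the Gaussian base measure. Online-to-batch conversion gives the following.

\begin{corollary}\label{cor:batch}
Fix $k$ and $\alpha$. Suppose we can sample from a log-concave $\mu$ and from a distribution on $\R^n\times\{0,1\}$ whose marginal is $\sigma$-smooth. Let $\mathrm{opt}$ be the infimum of the error over $\F_k$. In time $\poly(n/\sigma\epsilon,\log(1/\delta))$ we can find a classifier that, with probability $1-\delta$, has error at most $(1+\alpha)\mathrm{opt}+\epsilon$.
\end{corollary}

\begin{remark}
The factor $1+\alpha$ cannot be removed. With $\alpha=0$, Corollary~\ref{cor:batch} would learn Gaussian halfspaces to error $\mathrm{opt}+\epsilon$ in time $\poly(n/\epsilon)$. This is impossible under subexponential hardness of LWE \cite{DKR23}.

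The theorem has limitations. The learner is improper and needs samples from $\mu$. One step of the proof is an existence argument, so we give no explicit bound on $C(k,\alpha)$, and we expect the value produced by the proof to be very large. Running times are in the real-arithmetic model of Section~\ref{sec:model}.
\end{remark}

\subsection{Related Work}

\paragraph{Smoothed Online Learning}
The oracle-efficient algorithms of \cite{BDGR22,HHSY22} use samples from $\mu$, as we do. Voitovych, Block, Rakhlin and Shetty \cite{VBRS26} recently removed that requirement while keeping the oracle. Besides their realizable result, Block and Simchowitz \cite{BS22} analyze a perceptron that tolerates some corrupted labels, without a constant-factor guarantee. Regret up to a multiplicative factor is studied for linear optimization in \cite{KKL09}.

\paragraph{Independent Examples}
Polynomial regression agnostically learns halfspaces under log-concave marginals, with an exponent that grows with $1/\epsilon$ \cite{KKMS08}. Localization gives a constant factor in polynomial time for halfspaces through the mean \cite{ABL17}, and Zheng \cite{Zhe26} obtains a constant factor for affine halfspaces. Daniely \cite{Dan15} obtains $1+\alpha$ on the sphere. Noiseless intersections of halfspaces through the mean are learned in \cite{KLT09,Vem10}.

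Two recent papers are closest to ours. Diakonikolas, Kane and Ma \cite{DKM26} robustly learn multi-index models when the marginal is itself log-concave. Diakonikolas, Iakovidis, Kane and Ma \cite{DIKM26} use partitioning to agnostically learn functions of halfspaces when the marginal is smooth with respect to a Gaussian. Both concern independent examples. We also partition, but over an arbitrary log-concave base measure and with adaptively chosen data.

\paragraph{Techniques We Borrow}
We select examples by thresholding, compare them with the ambient distribution, restrict to a convex region, and repeat. This pattern appears in the filtered PCA of Chen and Meka \cite{CM20}, where the comparison uses Gaussian second moments. Regularizing a semiconvex function by a Moreau envelope is due to Lasry and Lions \cite{LL86}. Certifying convexity by sums of squares is as in Helton and Nie \cite{HN10}. Our Gaussian tilts are those of Eldan's stochastic localization \cite{Eld13}. We also use the coupling of \cite{HRS21}, sample compression \cite{LW86}, the density increment method of additive combinatorics, and online gradient descent \cite{Zin03}.

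\section{Outline of Algorithm and Analysis}

One might first try to run an online linear learner on low-degree monomials. Since the adversary can concentrate on any set of measure $\sigma$, the polynomials would have to approximate $f$ to accuracy $\sigma\epsilon$ under $\mu$. Their degree would then grow with $1/\sigma\epsilon$. We will only ask for constant accuracy, but we will ask for it inside small convex cells. Convexity matters because the restriction of $\mu$ to a convex set is again log-concave, so the problem inside a cell is no harder than the original one.

The algorithm has three layers.

\subsection{Finding a Convex Cell}

Let $\nu$ be log-concave and let $P$ be arbitrary. Suppose that $P(S)>\nu(S)+\gamma$ for some unknown $S\in\F_k$. We want a convex set on which $P$ exceeds $\nu$ by a constant. It may depend on all $n$ coordinates.

We first find a real-valued test $\psi$ that separates $P$ from $\nu$ and whose Hessian lies between $-2A$ and $2A$, for a matrix $A$ of \emph{constant trace}. The true test has a matrix of rank $k$, which is a nonconvex condition. The trace bound is a convex relaxation of it.

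We then round $\psi$ to a convex set, even though $A$ may have full rank. For a standard Gaussian $\xi$, the random function
\[
x\mapsto\exp\big(\ip{\xi}{A^{1/2}x}-x^\top Ax/2\big)
\]
has mean one at every point, and its logarithm has Hessian $-A$. After rescaling $A$, multiplying a sigmoid of $\psi$ by this function makes it log-concave and preserves its mean. The trace bound keeps the variance bounded at typical points. A random superlevel set of the product is the set we want.

We need a version with a third distribution $P'$, for a reason explained below. Put
\[
\Delta(Z)\triangleq P(Z)-\sqrt{\nu(Z)\,P'(Z)}.
\]

\begin{theorem}\label{thm:cell}
For every $k$ and $\gamma\in(0,1)$ there are $\kappa\in(0,1)$ and an algorithm \textsc{FindCell} with the following guarantee. It receives $\beta\in(0,1)$ and sample access to a log-concave $\nu$ and arbitrary distributions $P,P'$ on $\R^n$. In time $\poly(n/\beta)$ it returns either a convex set $Z$ or \textsc{Done}. With probability at least $1-\beta$:
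\begin{enumerate}
\item if it returns $Z$, then $\Delta(Z)\ge\kappa$;
\item if it returns \textsc{Done}, then $|P(S)-P'(S)|\le\gamma$ for every $S\in\F_k$.
\end{enumerate}
\end{theorem}

\subsection{Peeling a Sample into Cells}

Take any sizable subset of the adversary's points. Each time \textsc{FindCell} returns a set, we restrict to it. The density of the points relative to $\mu$ rises by a constant factor, and their number falls by at most a constant factor. Smoothness bounds the density, so the process stops after logarithmically many steps, with an inverse-polynomial fraction of the points remaining. These points look to $\F_k$ like a distribution that we know explicitly. We set them aside and start again. The result is a polynomially bounded density that stands in for the sample against all of $\F_k$.

\subsection{Gradient Descent on Functions}

The learner maintains a function $q:\R^n\to[0,1]$ and updates it by gradient descent in $L^2(\mu)$. The gradient of the empirical loss is a sum of point masses, so we use its stand-in instead. Two issues arise.

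First, the stand-in must be accurate for $q$ as well as for $\F_k$. We therefore group the points by the approximate value of $q$ and support each group's stand-in on the corresponding level set $Q$. As $Q$ need not be convex, the measure restricted to $Q$ enters Theorem~\ref{thm:cell} as $P'$.

Second, the stand-in is only accurate to a constant $\gamma$ per point. We therefore keep only the points with $|y_t-q(x_t)|>a$, where $\gamma\ll a$. The error on each kept point is then a small fraction of the loss already suffered there. This is the source of the factor $1+\alpha$.

\paragraph{Roadmap}
Section~\ref{sec:prelims} collects standard facts. Section~\ref{sec:test} finds the test $\psi$, and Section~\ref{sec:cell} rounds it to prove Theorem~\ref{thm:cell}. Section~\ref{sec:peel} builds the stand-in density. Section~\ref{sec:finish} proves Theorem~\ref{thm:main}. Appendix~\ref{app:deferred} contains the deferred proofs.

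\section{Notation and Preliminaries}\label{sec:prelims}

We write $\norm{x}_A^2=x^\top Ax$, $\clip(z)=\min(1,\max(0,z))$ and $\sig(z)=1/(1+e^{-z})$. The measure $\mu$ conditioned on $Z$ is $\mu|_Z$, and $\ip{g}{f}_\mu=\E_\mu[gf]$. The parameters $k,\alpha,\gamma,\eta$ are constants, and the degree and coefficients of $\poly(\cdot)$ may depend on them. SOS stands for a sum of squares of polynomials.

\subsection{Log-Concave Measures}

All our log-concave measures have densities. The class is closed under marginals, invertible affine maps, and conditioning on convex sets of positive measure. Call $\nu$ \emph{normalized} if its mean has norm at most $1$ and its covariance lies between $I/2$ and $2I$. Then $\E_\nu[xx^\top]\preceq3I$.

\begin{fact}[see \cite{LV07}]\label{fact:normalize}
With probability $1-\beta$, the empirical mean and covariance of $\poly(n/\beta)$ samples from a log-concave $\nu$ define affine coordinates in which $\nu$ is normalized.
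\end{fact}

\begin{fact}[see {\cite[Theorem 2]{KS16}}]\label{fact:density}
There are $c_1,c_2>0$ depending only on $k$ such that every normalized log-concave density on $\R^k$ is at most $\omega(z)\triangleq c_1e^{-c_2\norm z}$ almost everywhere.
\end{fact}

The cited statement is for isotropic densities, and an affine change of variables gives this form. The next two facts are classical, and we prove them in Appendix~\ref{app:deferred}.

\begin{fact}\label{fact:boundary}
For every convex $V\subseteq\R^k$, the points of $[-R,R]^k$ within distance $w$ of $\partial V$ have total volume at most $4k(2R)^{k-1}w$.
\end{fact}

\begin{fact}\label{fact:onesided}
For every bounded continuous $F:\R^k\to\R$ and $\eta>0$, there is a polynomial $p\ge F$ with $\int(p-F)\,\omega\le\eta$.
\end{fact}

\subsection{Model of Computation}\label{sec:model}

Real arithmetic, elementary functions, and draws from $\mu$ and from uniform and Gaussian distributions have unit cost. Convex programs are only solved approximately.

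\begin{fact}[Ellipsoid method, see \cite{GLS88}]\label{fact:ellipsoid}
Let a convex body be given by a separation oracle, an enclosing ball and a contained ball. Let a Lipschitz concave function on it be given by an oracle that, at any feasible point, returns an affine upper bound that is tight there up to a requested error. Then a feasible $\eta$-maximizer can be found in time polynomial in the dimension and in the logarithms of the radii, the Lipschitz constant and $1/\eta$.
\end{fact}

Testing membership in one of our cells means comparing the value of a convex program with a random threshold. We analyze the algorithm with exact comparisons. Appendix~\ref{app:precision} shows that inverse-polynomial accuracy suffices.

\section{Tests of Bounded Curvature via Convex Programming}\label{sec:test}

For $A\succeq0$, call $\psi:\R^n\to\R$ \emph{$A$-curved} if both $\psi(x)-\norm x_A^2$ and $-\psi(x)-\norm x_A^2$ are concave. This section proves the following.

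\begin{theorem}\label{thm:test}
For every $k$ and $\eta\in(0,1)$ there are a constant $K$ and an algorithm \textsc{FindTest} with the following guarantee. It receives samples from a normalized log-concave $\nu$ and an arbitrary distribution $P$. In time $\poly(n/\beta)$ it returns $A\succ0$ with $\Tr A\le K$ and an $A$-curved function $\psi$. With probability $1-\beta$,
\[
\E_P[\clip\psi]-\E_\nu[\clip\psi]\ \ge\ \sup_{S\in\F_k}\big(P(S)-\nu(S)\big)-3\eta .
\]
Each value $\psi(x)$ is the minimum of an explicit convex polynomial over a ball.
\end{theorem}

The proof rests on polynomials that bound a set from above and are certifiably semiconvex. Note that $P$ plays no role in their construction.

\begin{lemma}\label{lem:witness}
For every $k$ and $\eta$ there are $w,K_0>0$, an integer $d\ge2$, and a finite family of polynomials of degree at most $2d$ in at most $k$ variables with the following property. For every normalized log-concave $\nu$ and every $S\in\F_k$, there are a matrix $W$ with orthonormal rows and a member $p$ of the family such that:
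\begin{enumerate}
\item $p\ge0$ everywhere, and $p(z)\ge1$ whenever $\norm{z-Wx}\le w$ for some $x\in S$;
\item $\E_\nu[p(Wx)]\le\nu(S)+\eta$;
\item $u^\top\nabla^2p(z)u+K_0\norm u^2$ is a sum of squares of polynomials that are linear in $u$ and have degree at most $d-1$ in $z$.
\end{enumerate}
\end{lemma}

We first deduce the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:test}]
\emph{The program.} Let $\mathbf m(x,u)$ be the vector of monomials $u_ix^{I}$ with $|I|\le d-1$. The variables are a polynomial $\varphi$ on $\R^n$ of degree at most $2d$ and symmetric matrices $A$ and $G$. The constraints are
\begin{equation}\label{eq:constraints}
A\succeq I/n,\qquad \Tr A\le K,\qquad G\succeq0,\qquad u^\top\big(\nabla^2\varphi(x)+A\big)u\equiv\mathbf m^\top G\,\mathbf m,
\end{equation}
together with the bound $(2n)^K$ on the Euclidean norm of the vector of all coefficients. Here $K$ is a sufficiently large constant. Let $\mathcal B$ be the ball of radius $\sqrt{3n/\eta}$ around the origin, so that $\nu(\mathcal B)\ge1-\eta$. Define
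\begin{equation}\label{eq:psi}
\psi(x)\triangleq\min_{y\in\mathcal B}\big\{\varphi(y)+\norm{x-y}_A^2\big\}.
\end{equation}
We maximize
\[
J(\varphi,A)\triangleq\E_P\big[\min(\psi,1)\big]-\E_\nu\big[\max(\varphi,0)\,\one_{\mathcal B}\big].
\]
For each $x$, the value $\psi(x)$ is a minimum of linear functions of $(\varphi,A)$. Hence $J$ is concave.

\emph{Every feasible point gives an $A$-curved test.} By \eqref{eq:constraints}, $\varphi(y)+\frac12\norm y_A^2$ is convex. In particular, \eqref{eq:psi} minimizes a convex polynomial. The function $\psi(x)-\norm x_A^2$ is a minimum of affine functions of $x$, so it is concave. Also,
\[
\psi(x)+\norm x_A^2=\min_{y\in\mathcal B}\Big\{\varphi(y)+\tfrac12\norm y_A^2+\tfrac12\norm{y-2x}_A^2\Big\}.
\]
The expression in braces is jointly convex in $(x,y)$, so the left side is convex.

Taking $y=x$ shows that $\psi\le\varphi$ on $\mathcal B$. Therefore
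\begin{equation}\label{eq:sound}
\E_P[\clip\psi]-\E_\nu[\clip\psi]\ge J(\varphi,A)-\eta.
\end{equation}

\emph{The optimum is large.} Given $S\in\F_k$, take $p$ and $W$ from Lemma~\ref{lem:witness} and set
\[
\varphi(x)=p(Wx),\qquad A=\max(K_0,w^{-2})\,W^\top W+I/n.
\]
Substituting $(Wx,Wu)$ into part 3 gives a matrix $G$ as in \eqref{eq:constraints}. The family of polynomials is finite, so the trace and norm bounds hold for a $K$ that depends only on $k$ and $\eta$.

By part 1, $\psi\ge0$ everywhere. If $x\in S$, then every $y$ satisfies either $\norm{Wx-Wy}\le w$, which gives $\varphi(y)\ge1$, or $\norm{x-y}_A^2\ge1$. Thus $\psi\ge1$ on $S$. With part 2, we get $J\ge P(S)-\nu(S)-\eta$.

\emph{Solving the program.} There are $\poly(n)$ variables, and every feasible $\varphi$ is bounded by $\poly(n)$ on $\mathcal B$. Since $A\succeq I/n$, there is a radius $\poly(n)$ outside which $\min(\psi,1)=1$ at every feasible point. It follows that both integrands of $J$ are bounded by $\poly(n)$ and are $\poly(n)$-Lipschitz in the variables, uniformly in $x$. By Hoeffding's inequality and a union bound over a net, $\poly(n/\beta)$ samples approximate $J$ to within $\eta/3$ on the whole feasible set, with probability $1-\beta$.

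For an interior point, take $\varphi=(1+\norm x^2)^d$ and $A=2I/n$. Then
\[
u^\top\nabla^2\varphi\,u=2d(1+\norm x^2)^{d-1}\norm u^2+4d(d-1)(1+\norm x^2)^{d-2}\ip ux^2 .
\]
The first term is a combination of the squares of all entries of $\mathbf m$, with coefficients at least one, and the second is SOS. So we may take $G\succeq I$. Within the subspace defined by the last constraint of \eqref{eq:constraints}, the ball of radius $1/n$ around this point is feasible.

Approximate minimizers in \eqref{eq:psi} supply the affine upper bounds required by Fact~\ref{fact:ellipsoid}. We can therefore maximize the empirical objective to within $\eta/3$, and hence $J$ to within $\eta$. The theorem now follows from \eqref{eq:sound}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:witness}}

After a linear change of coordinates in the image, $S=\{x:Wx\in S_0\}$, where $W$ has at most $k$ orthonormal rows and $S_0$ is a Boolean combination of $k$ convex sets $V_i$. We treat the case of $k$ rows. The smaller dimensions are identical, and we take the union of the resulting families. The law of $Wx$ is normalized and log-concave, so its density is at most $\omega$.

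\emph{Reducing to finitely many targets.} Choose $R>1$ so that $\omega$ has integral at most $\eta/4$ outside $[-R+1,R-1]^k$. For $w\le1/2$, tile $[-R,R]^k$ by cubes of diameter at most $w$. Let $S_1\supseteq S_0$ consist of the cubes that meet $S_0$ and the exterior of $[-R,R]^k$. Set
\[
F(z)=\clip\big(2-\dist(z,S_1)/w\big).
\]
Only finitely many functions $F$ arise in this way, and $F=1$ within distance $w$ of $S_0$.

Suppose that $z\in[-R+1,R-1]^k\setminus S_0$ and $F(z)>0$. Then $z$ is within $3w$ of a point of $S_0$, and so within $3w$ of some $\partial V_i$. By Fact~\ref{fact:boundary}, we can fix $w=w(k,\eta)$ so that $\omega$ has integral at most $\eta/4$ over such points. Hence $\E_\nu[F(Wx)]\le\nu(S)+\eta/2$.

\emph{Choosing the polynomials.} For each $F$, Fact~\ref{fact:onesided} gives a polynomial $p_0\ge F$ with $\int(p_0-F)\,\omega\le\eta/4$. Choose $d\ge2$ so that all of them have degree at most $2d-2$. Put $p=p_0+\eta'\norm z^{2d}$, where $\eta'>0$ satisfies $\eta'\int\norm z^{2d}\omega\le\eta/4$. Parts 1 and 2 follow.

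\emph{The certificate.} Every term of $u^\top\nabla^2p_0\,u$ has the form $c\,(u_iz^I)(u_jz^{I'})$ with $|I|,|I'|\le d-2$. Adding $\frac{|c|}2(u_i^2z^{2I}+u_j^2z^{2I'})$ turns it into a square. Moreover, $\norm u^2(1+\norm z^2)^{d-2}-u_i^2z^{2I}$ is SOS. So for some constant $K_1$,
\begin{equation}\label{eq:sos1}
u^\top\nabla^2p_0\,u+K_1\norm u^2(1+\norm z^2)^{d-2}\quad\text{is SOS.}
\end{equation}
Choose $K_0$ so that $r(s)=2d\eta's^{d-1}-K_1(1+s)^{d-2}+K_0$ is nonnegative for $s\ge0$. Such a univariate polynomial equals $r_0(s)+s\,r_1(s)$ with $r_0,r_1$ SOS. Now $u^\top\nabla^2p\,u+K_0\norm u^2$ is the sum of the polynomial in \eqref{eq:sos1} and
\[
\norm u^2\,r(\norm z^2)+4d(d-1)\eta'\norm z^{2d-4}\ip uz^2,
\]
so it is SOS. Each square is of a polynomial that is linear in $u$ and has degree at most $d-1$ in $z$. This proves part 3. \qed

\section{Guarantees for {\mdseries\textsc{FindCell}}}\label{sec:cell}

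We now prove Theorem~\ref{thm:cell}. Let $K$ be the constant of Theorem~\ref{thm:test} for $\eta=\gamma/12$, and set
\[
\lambda=\frac{32}\gamma,\qquad\zeta=\frac{\gamma^2}{256},\qquad R=\frac{56\sqrt{6\lambda K}}\zeta,\qquad M=\frac{e^{R^2}}\zeta,\qquad\kappa=\frac\zeta{12M}.
\]
Given $(\psi,A)$, let $v:\R^n\to\R^n$ be a linear map with $\norm{v(x)}^2=2\lambda\norm x_A^2$. Draw independently $\xi\sim\mathcal N(0,I)$, $\tau$ uniform in $[0,1]$, and $\theta$ uniform in $(0,M]$. Put
\[
\Lambda(x)=\exp\big(\ip\xi{v(x)}-\norm{v(x)}^2/2\big),
\]
and define three random sets:
\begin{equation}\label{eq:sets}
Z_0=\{x:\ip\xi{v(x)}\ge R\},\qquad Z_b=\big\{x:\sig\big(b\lambda(\psi(x)-\tau)\big)\,\Lambda(x)\ge\theta\big\}\quad(b=\pm1).
\end{equation}

\begin{algorithm}[ht]
\caption{\textsc{FindCell}$(\nu,P,P',\beta)$}
\DontPrintSemicolon
Pass to affine coordinates that normalize $\nu$ (Fact~\ref{fact:normalize}).\;
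Run \textsc{FindTest} on $(\nu,P)$ and on $(\nu,P')$, with $\eta=\gamma/12$.\;
For each output and each $b\in\{0,1,-1\}$, draw $\lceil\ln(4/\beta)/\kappa\rceil$ copies of $Z_b$.\;
Using fresh samples, estimate $\Delta$ to within $\kappa$ for every copy.\;
Return a set whose estimate is at least $2\kappa$, or \textsc{Done} if there is none.\;
\end{algorithm}

\begin{lemma}\label{lem:round}
If $\psi$ is $A$-curved, then the sets in \eqref{eq:sets} are convex. Suppose also that $\nu$ is normalized, that $\Tr A\le K$, and that
\[
\max\big(\E_P[\clip\psi],\,\E_{P'}[\clip\psi]\big)\ge\E_\nu[\clip\psi]+\gamma/4 .
\]
Then $\E[\Delta(Z_b)]\ge6\kappa$ for some $b\in\{0,1,-1\}$.
\end{lemma}

Let us check that this lemma is enough.

\begin{proof}[Proof of Theorem~\ref{thm:cell}]
Allow each of the first four lines to fail with probability $\beta/4$. In line 4 it suffices to estimate $P(Z)$, $\nu(Z)$ and $P'(Z)$ to within $\kappa^2/8$. Any returned set then has $\Delta\ge\kappa$, which is part 1.

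For part 2, suppose that $|P(S)-P'(S)|>\gamma$ for some $S\in\F_k$. Complementing if necessary, we have $P(S)>P'(S)+\gamma$. Then either $P(S)>\nu(S)+\gamma/2$ or $P'(S^c)>\nu(S^c)+\gamma/2$. By Theorem~\ref{thm:test}, one of the two tests satisfies the hypothesis of Lemma~\ref{lem:round}. Since $\Delta\le1$, the corresponding $Z_b$ has $\Delta\ge3\kappa$ with probability at least $3\kappa$. So line 3 produces such a set, and the algorithm does not return \textsc{Done}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:round}}

\emph{Convexity.} The set $Z_0$ is a halfspace. The function $\log\sig$ is concave with slopes in $(0,1)$, so it is an infimum of affine functions with such slopes. For $r\in[0,1]$ and $b=\pm1$, the function
\[
rb\psi(x)-\norm x_A^2=r\big(b\psi(x)-\norm x_A^2\big)-(1-r)\norm x_A^2
\]
is concave. Hence $\log\sig(b\lambda(\psi(x)-\tau))-\lambda\norm x_A^2+\ip\xi{v(x)}$ is concave, and $Z_b$ is one of its superlevel sets.

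\emph{Case 1: $P(\norm{v(x)}>R)\ge\zeta/4$.} A point with $\norm{v(x)}>R$ lies in $Z_0$ with probability at least $1/7$. So $\E[P(Z_0)]\ge\zeta/28$. By Chebyshev's inequality,
\[
\E[\nu(Z_0)]\le\frac{\E_\nu\norm{v(x)}^2}{R^2}\le\frac{6\lambda K}{R^2}=\Big(\frac\zeta{56}\Big)^2 .
\]
Jensen's inequality now gives $\E[\Delta(Z_0)]\ge\zeta/28-\zeta/56\ge6\kappa$.

\emph{Case 2: $P(\norm{v(x)}>R)<\zeta/4$.} Let $h_b(x)=\E_\tau[\sig(b\lambda(\psi(x)-\tau))]$, so that $h_1+h_{-1}=1$. We claim that for some $b=\pm1$,
\begin{equation}\label{eq:hb}
\E_P[h_b]-\sqrt{\E_\nu[h_b]\,\E_{P'}[h_b]}\ge\zeta .
\end{equation}
Since $\clip\psi(x)=\Pr_\tau[\tau\le\psi(x)]$, we have $|h_1-\clip\psi|\le\int_\R e^{-\lambda|z|}\,dz=\gamma/16$. Let $p_0,p_1,p_2$ be the means of $h_1$ under $P,\nu,P'$ respectively. By hypothesis, $\max(p_0,p_2)\ge p_1+\gamma/8$.

If $|p_1-p_2|\ge\gamma/8$, then the left sides of \eqref{eq:hb} for the two signs add up to
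\[
1-\sqrt{p_1p_2}-\sqrt{(1-p_1)(1-p_2)}\ \ge\ \frac{(p_1-p_2)^2}2\ \ge\ 2\zeta,
\]
by the comparison between Hellinger and total variation distance. Otherwise $p_0\ge p_1+\gamma/8$, and so $p_0-\sqrt{p_1p_2}\ge p_0-(p_1+p_2)/2\ge\gamma/16\ge\zeta$. This proves the claim. Fix such a $b$.

For every $x$ we have $\E_\xi[\Lambda(x)]=1$ and $\E_\xi[\Lambda(x)^2]=e^{\norm{v(x)}^2}$. Averaging over $\theta$ gives
\[
M\cdot\Pr[x\in Z_b]=\E_{\tau,\xi}\Big[\min\big(\sig(b\lambda(\psi(x)-\tau))\,\Lambda(x),\,M\big)\Big].
\]
This is always at most $h_b(x)$. If $\norm{v(x)}\le R$, it falls short of $h_b(x)$ by at most
\[
\E[\max(\Lambda(x)-M,0)]\le\frac{\E[\Lambda(x)^2]}{4M}\le\frac\zeta4 .
\]
Thus $M\,\E[P(Z_b)]\ge\E_P[h_b]-\zeta/2$. By Cauchy--Schwarz,
\[
M\,\E\sqrt{\nu(Z_b)P'(Z_b)}\le\sqrt{\E_\nu[h_b]\,\E_{P'}[h_b]}.
\]
Combining these bounds with \eqref{eq:hb} gives $\E[\Delta(Z_b)]\ge\zeta/(2M)=6\kappa$. \qed

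\section{Guarantees for {\mdseries\textsc{Peel}}}\label{sec:peel}

By decreasing $\sigma$ by at most a factor of two, we may assume that $1/\sigma$ is an integer. An \emph{epoch} is a block of $N$ consecutive rounds, which in this section we number $1,\ldots,N$.

Let $Q\subseteq\R^n$ be a measurable set determined before the epoch. Let $U\subseteq\{t:x_t\in Q\}$ be any set of rounds, possibly chosen after the epoch. Write $U_Z=\{t\in U:x_t\in Z\}$.

Given $\rho,\delta\in(0,1)$, let $L$ be the least integer with $\rho(1+\kappa)^L>4/\sigma$, and put
\[
m=\rho\kappa^L,\qquad H=\frac8{\sigma m},\qquad\beta=\frac{\delta m}{6L}.
\]
Since $\kappa$ is a constant, $1/m$ and $H$ are $\poly(1/\sigma\rho)$.

\begin{algorithm}[ht]
\caption{\textsc{Peel}$(U,Q)$}
\DontPrintSemicolon
$g\gets0$.\;
\While{$|U|\ge\rho N$}{
$Z\gets\R^n$.\;
\Repeat{the call returns \textup{\textsc{Done}}}{
Call \textsc{FindCell} with $\nu=\mu|_Z$, $P'=\mu|_{Z\cap Q}$, and $P$ uniform on $(x_t)_{t\in U_Z}$.\;
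If it returns a set $Z'$, put $Z\gets Z\cap Z'$.\;
}
By sampling, compute $\hat\mu$ with $|\mu(Z\cap Q)/\hat\mu-1|\le\gamma$.\;
$g\gets g+\dfrac{|U_Z|}{N\hat\mu}\,\one_{Z\cap Q}$ and $U\gets U\setminus U_Z$.\;
}
Return $g$.\;
\end{algorithm}

We call an iteration of the outer loop a \emph{pass}. Let $s=\poly(n/\beta)$ bound the number of samples used by one call to \textsc{FindCell}. We sample $\nu$ and $P'$ by rejection from $\mu$, allowing $\lceil H\ln(s/\beta)\rceil$ trials per sample. The estimate $\hat\mu$ uses $O(H\gamma^{-2}\log(2/\beta))$ samples.

The algorithm \emph{aborts}, returning $g=0$, if it runs out of trials, if a pass receives $L$ sets, if $|U_Z|<mN$, or if $\hat\mu<1/H$. In particular, there are at most $1/m$ passes, with at most $L$ calls in each.

\begin{theorem}\label{thm:peel}
There is an epoch length $N=\poly(n/\sigma\rho\delta)$ for which the following holds. \textsc{Peel} uses $\poly(n/\sigma\rho\delta)$ time and membership queries to $Q$. Its output always satisfies $0\le g\le H|U|/N$. With probability at least $1-\delta$,
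\begin{equation}\label{eq:peel}
\Big|\ip g{f-q}_\mu-\frac1N\sum_{t\in U}\big(f(x_t)-q(x_t)\big)\Big|\le3\gamma\frac{|U|}N+\rho
\end{equation}
holds simultaneously for all $f\in\F_k$ and all measurable $q:\R^n\to[0,1]$ that vary by at most $\gamma$ on $Q$. Here $U$ denotes the input set.
\end{theorem}

Smoothness is used only through the next lemma. It needs an argument because the cells depend on the very points they count.

\begin{lemma}\label{lem:dominate}
For a suitable $N=\poly(n/\sigma\rho\delta)$, with probability at least $1-\delta/2$, every cell $Z$ formed by \textsc{Peel} satisfies
\[
\big|\{t:x_t\in Z\cap Q\}\big|\le\frac{2N}\sigma\,\mu(Z\cap Q)+\frac{mN}2 .
\]
\end{lemma}

We again derive the theorem first.

\begin{proof}[Proof of Theorem~\ref{thm:peel}]
The running time and the bound on $g$ follow from the abort rules. On the event of Lemma~\ref{lem:dominate},
\begin{equation}\label{eq:dom}
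|U_Z|\ge mN\quad\Longrightarrow\quad\mu(Z\cap Q)\ge\frac\sigma4\cdot\frac{|U_Z|}N\ge\frac2H .
\end{equation}
When $\mu(Z\cap Q)\ge2/H$, a call runs out of trials with probability at most $\beta$ and violates Theorem~\ref{thm:cell} with probability at most $\beta$. The estimate $\hat\mu$ also fails with probability at most $\beta$. These failures have total probability at most $3\beta L/m=\delta/2$. Assume that none of them occurs and that the event of Lemma~\ref{lem:dominate} holds.

\emph{The algorithm does not abort.} During a pass, track
\[
\Phi(Z)\triangleq\frac{|U_Z|/N}{\sqrt{\mu(Z)\,\mu(Z\cap Q)}} .
\]
Initially $\Phi\ge\rho$. Every returned set has $P(Z')\ge\Delta(Z')\ge\kappa$. So after $j\le L$ sets we have $|U_Z|\ge\rho\kappa^jN\ge mN$, and \eqref{eq:dom} applies. It shows that $\Phi$ is well defined and at most $4/\sigma$.

On the other hand, each returned set multiplies $\Phi$ by $P(Z')/\sqrt{\nu(Z')P'(Z')}\ge1+\kappa$. By the choice of $L$, the pass receives fewer than $L$ sets. Finally, $\hat\mu\ge\mu(Z\cap Q)/2\ge1/H$.

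\emph{Accuracy.} Consider the last call of a pass, which returns \textsc{Done}. The pass contributes
\[
\frac{|U_Z|}N\cdot\frac{\mu(Z\cap Q)}{\hat\mu}\cdot\E_{P'}[f-q]
\]
to $\ip g{f-q}_\mu$. The rounds it removes contribute $\frac{|U_Z|}N\E_P[f-q]$ to the empirical average.

Theorem~\ref{thm:cell} gives $|\E_Pf-\E_{P'}f|\le\gamma$. Both distributions are supported on $Q$, so $|\E_Pq-\E_{P'}q|\le\gamma$. Since $|f-q|\le1$, the error in $\hat\mu$ costs another $\gamma$. The two contributions therefore differ by at most $3\gamma|U_Z|/N$. The passes remove disjoint sets of rounds and leave fewer than $\rho N$ behind. Summing over the passes proves \eqref{eq:peel}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:dominate}}

Condition on everything before the epoch, which fixes $Q$. As in \cite{HRS21}, we generate the epoch from an i.i.d.\ stream $X_1,X_2,\ldots$ with law $\mu$. If the adversary chooses density $D_t$, we accept the next point $X$ of the stream as $x_t$ with probability $\sigma D_t(X)$, and otherwise move on. This produces the correct law.

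Given the past, each point of the stream is accepted with probability exactly $\sigma$. By the Chernoff bound, except with probability $e^{-N/4}$, the epoch is a subsequence of $X_1,\ldots,X_{N'}$, where $N'=2N/\sigma$.

Give each pass its own random tape, holding its samples from $\mu$ and the internal coins of \textsc{FindCell}. The tapes are independent of the stream, and we condition on them too. The cell formed after $j$ calls in pass $i$ is then a function of $i$, $j$, and the list of at most $Ls$ points that those calls drew from the distributions $P$. The data affect the pass in no other way, except by stopping it.

Fix $i$, $j$, and a list of $Ls$ indices in $[N']$. Supply the corresponding points of the stream as the answers to the requests for samples from $P$. Let $Z$ be the cell after $j$ calls, or the last cell formed if the pass ends earlier. The unlisted points of the stream are independent of $Z$. By Hoeffding's inequality,
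\[
\big|\{l\le N':X_l\in Z\cap Q\}\big|\le Ls+N'\mu(Z\cap Q)+\frac{mN}4
\]
except with probability $\exp(-\sigma m^2N/16)$.

There are at most $(L+1)(N')^{Ls}/m$ choices of $i$, $j$ and the list. None of $L,s,m$ depends on $N$. So for some $N=\poly(n/\sigma\rho\delta)$ we have $Ls\le mN/4$, and the total failure probability is at most $\delta/2$. \qed

\section{Putting Everything Together for {\mdseries\textsc{CellDescent}}}\label{sec:finish}

Set
\[
a=\frac\alpha6,\qquad\gamma=\frac{a^2}3,\qquad B=\lceil1/\gamma\rceil,\qquad\rho=\frac\epsilon{2B},\qquad\delta=\frac\epsilon{2B(H+1)}.
\]
This is not circular, since $H$ does not depend on $\delta$. Take $N$ from Theorem~\ref{thm:peel}, and partition $[0,1]$ into intervals $I_1,\ldots,I_B$ of length at most $\gamma$.

\begin{algorithm}[ht]
\caption{\textsc{CellDescent}$(\mu,\sigma,\epsilon)$}
\DontPrintSemicolon
$q_1\gets$ the constant function $1/2$.\;
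\For{each epoch $e=1,2,\ldots$}{
\For{each of its $N$ rounds $t$}{
Draw $\vartheta$ uniformly from $[a,1-a]$ and predict $\hat y_t=\one[q_e(x_t)\ge\vartheta]$.\;
Set $r_t=|y_t-q_e(x_t)|$. Call round $t$ \emph{active} if $r_t>a$.\;
}
\For{$j\in[B]$ and $y\in\{0,1\}$}{
$Q_j\gets\{x:q_e(x)\in I_j\}$.\;
$U_{j,y}\gets$ the active rounds of this epoch with $x_t\in Q_j$ and $y_t=y$.\;
}
$g_e\gets\sum_{j,y}(2y-1)\cdot\textsc{Peel}(U_{j,y},Q_j)$.\;
$q_{e+1}\gets\clip\big(q_e+(\epsilon/H^2)\,g_e\big)$.\;
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each epoch stores $\poly(n/\sigma\epsilon)$ convex sets and coefficients. We evaluate $q_e(x)$ by computing $q_1(x),q_2(x),\ldots$ in order, which also decides membership in the level sets of every epoch. So the running time is polynomial.

\emph{One epoch.} The sets $U_{j,y}$ partition the active rounds $\mathcal A_e$ of epoch $e$. Hence $|g_e|\le H$ always. Call an epoch \emph{bad} if one of its $2B$ calls to \textsc{Peel} violates \eqref{eq:peel}. For $f\in\F_k$,
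\[
(2y_t-1)\big(f(x_t)-q_e(x_t)\big)=r_t-\one[f(x_t)\ne y_t].
\]
Summing \eqref{eq:peel} over the calls, a complete epoch that is not bad satisfies
\begin{equation}\label{eq:epoch}
\sum_{t\in\mathcal A_e}\big(r_t-\one[f(x_t)\ne y_t]\big)\le N\ip{g_e}{f-q_e}_\mu+3\gamma|\mathcal A_e|+\epsilon N
\end{equation}
for all $f\in\F_k$ at once. A bad epoch satisfies the same inequality with $(H+1)N$ added on the right.

\emph{Telescoping.} Since $f$ takes values in $[0,1]$, clipping cannot increase the distance to $f$ at any point. In the norm of $L^2(\mu)$, therefore,
\[
\norm{q_{e+1}-f}^2\le\norm{q_e-f}^2-\frac{2\epsilon}{H^2}\ip{g_e}{f-q_e}_\mu+\frac{\epsilon^2}{H^2}.
\]
These squared norms lie in $[0,1]$. Over any $E$ consecutive epochs, it follows that
\begin{equation}\label{eq:ogd}
\sum_e\ip{g_e}{f-q_e}_\mu\le\frac{H^2}{2\epsilon}+\frac{\epsilon E}2 .
\end{equation}

Now take a comparator that attains $\OPT_\ell$. Apply \eqref{eq:epoch} and \eqref{eq:ogd} to the complete epochs inside each of its intervals. Each interval has at most $2N$ other rounds. Let $\mathcal A$ be the set of all active rounds and let $Y$ be the number of bad epochs. We obtain
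\[
\sum_{t\in\mathcal A}r_t\le\OPT_\ell+3\gamma|\mathcal A|+\tfrac32\epsilon T+(H+1)NY+\ell N\Big(\frac{H^2}{2\epsilon}+2\Big).
\]
Active rounds have $r_t>a$, so $3\gamma|\mathcal A|=a^2|\mathcal A|\le a\sum_{t\in\mathcal A}r_t$. Also $\E[Y]\le2B\delta T/N$, so $(H+1)N\,\E[Y]\le\epsilon T$. Hence
\begin{equation}\label{eq:active}
(1-a)\,\E\sum_{t\in\mathcal A}r_t\le\E[\OPT_\ell]+\tfrac52\epsilon T+\ell\cdot\poly(n/\sigma\epsilon).
\end{equation}

\emph{Counting mistakes.} Over the choice of $\vartheta$, the probability of a mistake is zero in an inactive round and at most $r_t/(1-2a)$ in an active round. Furthermore,
\[
(1-a)(1-2a)\ge1-\frac\alpha2\ge\frac1{1+\alpha}.
\]
By \eqref{eq:active}, the expected number of mistakes is at most $(1+\alpha)\E[\OPT_\ell]+5\epsilon T+\ell\cdot\poly(n/\sigma\epsilon)$. Running the algorithm with $\epsilon/5$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:batch}]
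Run \textsc{CellDescent} on $T=\lceil(n/\sigma\epsilon)^C/\epsilon\rceil$ independent examples, and output the rule $\one[q_e(x)\ge\vartheta]$ used in a uniformly random round. Since $\E[\OPT_1]\le T\cdot\mathrm{opt}$, this rule has expected error at most $(1+\alpha)\mathrm{opt}+2\epsilon$. By Markov's inequality, its error exceeds this bound by at most $\epsilon$ with probability at least $\epsilon/2$. Repeat $O(\log(2/\delta)/\epsilon)$ times, select a rule on a validation sample, and rescale $\epsilon$.
\end{proof}

\appendix

\section{Deferred Proofs from Section~\ref{sec:prelims}}\label{app:deferred}

\subsection{Proof of Fact~\ref{fact:boundary}}

We may assume that $\partial V\ne\emptyset$. The signed distance to $\partial V$, taken negative inside $V$, is convex and has a gradient of norm one almost everywhere. Each of its level sets lies in the boundary of a convex set. By monotonicity of surface area for convex sets, the part of a level set inside $[-R,R]^k$ has area at most $2k(2R)^{k-1}$. Integrating over the levels in $[-w,w]$ with the coarea formula proves the claim. \qed

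\subsection{Proof of Fact~\ref{fact:onesided}}

This is M.~Riesz's extension argument from the moment problem. On the space of continuous functions of polynomial growth, the functional
\[
\mathcal U(g)=\inf\Big\{\int p\,\omega:\ p\text{ is a polynomial and }p\ge g\Big\}
\]
is finite and sublinear. By Hahn--Banach, there is a linear functional $\mathcal L\le\mathcal U$ with $\mathcal L(F)=\mathcal U(F)$. If $g\ge0$, then $\mathcal L(-g)\le\mathcal U(-g)\le0$, so $\mathcal L$ is positive. Applying $\mathcal L\le\mathcal U$ to $\pm p$ shows that $\mathcal L(p)=\int p\,\omega$ for every polynomial $p$.

By the Riesz representation theorem, $\mathcal L$ agrees with a Radon measure $\pi$ on compactly supported functions. Let $\chi_j$ be increasing continuous cutoffs with values in $[0,1]$ and compact support, equal to one on the ball of radius $j$. For $g\ge0$ of polynomial growth,
\[
0\le\mathcal L\big(g(1-\chi_j)\big)\le j^{-2}\,\mathcal L\big(\norm z^2g\big)\longrightarrow0 .
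\]
Monotone convergence gives $\mathcal L(g)=\int g\,d\pi$, and by linearity this holds on the whole space.

Thus $\pi$ has the same moments as $\omega(z)\,dz$. Every one-dimensional projection of the latter has an exponential moment, and so is determined by its moments. By the Cram\'er--Wold theorem, the two measures are equal. Hence $\mathcal U(F)=\int F\,\omega$, as required. \qed

\subsection{Approximate Membership Tests}\label{app:precision}

A test for membership in $Z_{\pm1}$ compares $\log\theta$ with a number that is $\lambda$-Lipschitz in $\psi(x)$ and does not involve $\theta$. If $\Lambda(x)<\theta$, we reject without evaluating $\psi$. Since $A\succeq I/n$, this disposes of all points of norm more than $\poly(n,\norm\xi,|\log\theta|)$. For the remaining points, Fact~\ref{fact:ellipsoid} computes the number to any inverse-polynomial accuracy $\iota$ in polynomial time.

For a fixed $x$, the probability over $\theta$ that this accuracy leaves the comparison undecided is at most $1-e^{-2\iota}\le2\iota$. Consider a set drawn by \textsc{FindCell} in the exact algorithm, and a point that is either an example or a draw from $\mu$. If the point was generated before $\theta$, it is independent of $\theta$. If it was generated afterwards, its conditional law is at most $\mu/\sigma$. In both cases the pair is undecided with probability at most $2\iota/\sigma$.

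There are $\poly(nT/\sigma\epsilon)$ such pairs. For a suitable $\iota=1/\poly(nT/\sigma\epsilon)$, except with probability $1/T$, every pair is decided and every $\norm\xi$ and $|\log\theta|$ is polynomially bounded. On this event the implemented algorithm, run with a polynomial time limit, agrees with the exact one. The bound of Theorem~\ref{thm:main} therefore changes only by an additive constant.

\end{document}
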